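# Super-resolved imaging of a single cold atom at a single instant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Super-resolved microscopy of a cold atom needs a finite exposure, during which the atom moves and recoils. Here we show theoretically that neither effect has to limit the resolution. Suitably timed Raman pulses from a donut beam record the two-dimensional density at one instant. The record is exact in a known quadratic trap, and an unknown force causes an error that is bounded independently of the motional state. We also find the best single-shot resolution that any protocol with Rabi-frequency gradient $G$ can guarantee. For an unknown acceleration of at most $a$ and 87% contrast, it is $1.30\,(a/G^2)^{1/3}$, which falls below the recoil scale $(\hbar/mG)^{1/3}$ as $G$ grows. For the NA = 0.1 optics and 50 ns exposure with which ground-state depletion reached 373 nm, the model gives 8.7 nm with sub-watt beams.

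*Introduction.—* The wave packets of trapped ions and neutral atoms are often only tens of nanometers wide, and they evolve within microseconds. Their centers can be located to about a nanometer or better [1,2]. Following their shape is harder, because it requires a microscope whose response is narrow in both space and time.

Nonlinear atomic responses have provided such microscopes for ensembles in one dimension [3–5]. The finest resolution known to us is a full width at half maximum (FWHM) of 11.4 nm in 500 ns [4]. Qian *et al.* [6] imaged a single ion in two dimensions (2D) by ground-state depletion (GSD), reaching 175 nm in 7 μs and 373 nm in 50 ns. Residual light at the center of their donut limits the method to about 159 nm. Drechsler *et al.* [7] sensed a 39 nm wave packet with a coherent 19 μs donut pulse. Composite pulses give a resolution of order $1/GT$ for a motionless emitter, where $T$ is the exposure and $G$ the Rabi-frequency gradient [8].

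Motion obstructs further progress. An atom of speed $v$ travels $vT$ during the exposure, and localizing it makes it spread. Balancing $1/GT$ against $\sqrt{\hbar T/m}$ gives the recoil scale $(\hbar/mG)^{1/3}$ familiar from resonance imaging [9]. Limits of this kind are not absolute [10]. In a known harmonic trap one can measure a quadrature [11,12] or magnify the wave packet [13], and stationary states can be scanned slowly [5,14]. To our knowledge, however, the best resolution for an arbitrary state in an unknown potential has not been determined.

Here we determine it, including the numerical constant, and give a pulse that attains it. The main step is an error bound showing that a finite pulse sequence can act as an instantaneous position measurement for every motional state. The exponent $2/3$ that results is known from the estimation of smooth classical signals [15]. We show that it survives when the signal is a quantum position that recoils under the probe. This work is theoretical, and its numbers are evaluations of the formulas derived below.

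*Scheme and results.—* We consider the clock states $|0\rangle$ (dark) and $|1\rangle$ (bright) of $^{171}\mathrm{Yb}^+$, prepared and detected as in Ref. [6]. The donut is detuned far from resonance and overlapped with a Gaussian reference beam modulated at the hyperfine frequency. The Raman Rabi frequency is then one quadrature of one polarization component of the donut field. That component has an exact zero, which weak static residual light can move but cannot fill (Sec. I of the Supplemental Material; see also Ref. [7]). Near the zero,

$$
H=\frac{\hat{\mathbf p}^2}{2m}+\frac m2\sum_{\mu=x,y}\omega_\mu^2(t)\,\hat r_\mu^2+V(\hat{\mathbf r},t)+\frac\hbar2\,\mathbf g(t)\cdot\hat{\mathbf r}\,\sigma_x . \tag{1}
$$

The reference beam controls the vector $\mathbf g$, with $|\mathbf g|\le G$. The functions $\omega_\mu^2(t)$ describe the known part of the trap and may include the radio-frequency drive. The potential $V$ is unknown, spin independent, and obeys $|\nabla V|\le ma$.

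Let $t=0$ be the instant to be imaged, and let $n(\mathbf r)$ be the density that the unprobed atom would have then. Let $C_\mu$ and $S_\mu$ solve $\ddot x+\omega_\mu^2x=0$ with $(x,\dot x)=(1,0)$ and $(0,1)$ at $t=0$, respectively. We call $\mathbf g(t)$ a *snapshot pulse* of wave vector $\mathbf k$ if

$$
\int g_\mu S_\mu\,dt=0,\qquad \int g_\mu C_\mu\,dt=k_\mu . \tag{2}
$$

This is the trap analog of gradient-moment nulling in magnetic resonance imaging [16].

Consider any sequence of snapshot pulses $\mathbf g_j$, separated by arbitrary position-independent operations on the spin. Let $P$ be the probability of some outcome. Let $p(\mathbf r)$ be the probability of that outcome when each pulse is replaced by the rotation $\exp(-i\mathbf k_j\cdot\mathbf r\,\sigma_x/2)$, and put $\bar p=\int p\,n\,d^2r$. Our first result is that, for every motional state and every allowed $V$,

$$
|P-\bar p|\le\left|\arccos\sqrt P-\arccos\sqrt{\bar p}\right|\le\epsilon\equiv\frac a2\sum_j\int|\mathbf h_j(t)|\,dt . \tag{3}
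$$

The kernels $\mathbf h_j$, given in Eq. (S3), depend only on the pulses and the known trap. Neither the velocity nor $\hbar/m$ appears. For $a=0$ the signal is exactly the instantaneous density weighted by $p$, however long the exposure.

A single pulse per shot already gives a 2D image. It measures one Fourier component of $n$, as in characteristic-function tomography [12]. Randomly chosen wave vectors then synthesize an Airy point spread function (PSF) with FWHM (Sec. III)

$$
\Delta r=\frac{6.47}{K},\qquad K=G\min_{\mu,\,\nu}\int_{-T/2}^{T/2}|C_\mu+\nu S_\mu|\,dt , \tag{4}
$$

where $\nu$ runs over the reals. For short pulses $K\simeq GT$. The extinction ratio of the donut does not enter.

Table I compares Eq. (4) with the experiments at equal gradient and exposure. Its last row uses the donut of Ref. [6] with two beams of 0.33 W. The resulting 8.7 nm is 43 times finer than the value measured at 50 ns. It is also below the ground-state FWHM of the ion, which is 11 nm along $y$. An unknown force as large as the 6.9 zN drive of Ref. [6] gives $\epsilon<10^{-3}$. By comparison, the GSD rate equation with a perfect donut and the same PSF width retains only 0.2% of its peak signal at the 0.89 m/s reached under that drive.

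**Table I.** Measured resolutions and model values. The first two gradients are inferred from the published beam parameters. The ion rows use the secular approximation, and the middle row assumes free flight.

| $T$ | $G$ (m⁻¹s⁻¹) | Measured FWHM | Eq. (4), 2D |
|---|---|---|---|
| 50 ns | $2.2\times10^{15}$ | 373 nm, 2D [6] | 60 nm |
| 500 ns | $6.4\times10^{15}$ | 11.4 nm, 1D [4] | 2.0 nm |
| 50 ns | $1.5\times10^{16}$ | none | 8.7 nm |

The background-free response of GSD, in which one dark outcome heralds an atom at the chosen pixel $(X,Y)$, can also be recovered. We apply $L$ pulses along each axis and deplete $|1\rangle$ after each of them. The wave vectors are successively halved, as in phase estimation [17]. The dark-state response is

$$
p(\mathbf r)=F(x-X)\,F(y-Y),\qquad F(x)=\left[\frac{\sin(\pi x/d)}{2^L\sin(\pi x/2^Ld)}\right]^2 . \tag{5}
$$

It has unit height, a FWHM of at most $d$, and one main peak in a field of $2^L\times2^L$ pixels. For $\omega_\mu=0$ and instantaneous spin operations, the schedule of Sec. IV gives

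$$
T<\frac{34\pi}{Gd},\qquad \epsilon<\frac{11^3\,a}{G^2d^3}, \tag{6}
$$

for any field of view.

Next we ask whether another microscope could do better. We replace the last term of Eq. (1) by any coupling $\hbar A(\hat{\mathbf r},t)$ to any number of internal levels and ancillas. During the exposure we require only

$$
\|A(\mathbf r,t)-A(\mathbf r',t)\|\le\tfrac12G\,|\mathbf r-\mathbf r'| , \tag{7}
$$

and at other times $A$ is independent of position. This class contains composite and adiabatic pulses, intermediate spin measurements, and feedback. It also contains GSD when the recoil of spontaneous photons is neglected.

We define the guaranteed contrast $\mathcal M$ at separation $d$ as the lowest dark probability for an atom at $x=X$ minus the highest for an atom at $x=X+d$. Here "at" means that $n$ is confined to an arbitrarily narrow interval of $x$. The extremes are taken over all such states and all allowed $V$.

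Our second result (Sec. V) is that every microscope in the class obeys

$$
\mathcal M\le\sin\Theta,\qquad \Theta=\frac G2\inf_b\int_{\rm exposure}|b(t)|\,dt , \tag{8}
$$

whenever $\Theta\le\pi/2$. The infimum is over paths with $b(0)=d$ and $|\ddot b+\omega_x^2b|\le2a$. A single snapshot pulse on a two-level atom attains this bound, provided that the optimal pulse has $kd\le\pi$.

When nothing is known about the potential except the force bound, so that $\omega_x=0$, the problem has a closed solution. For any $0<\mathcal M\le\sqrt3/2$, the smallest separation resolved by any protocol of any duration is exactly

$$
d_{\min}=\left[\frac{9\arcsin^2\!\mathcal M}{4(1+q)}\,\frac{a}{G^2}\right]^{1/3},\qquad q=\left(\Phi-\sqrt\Phi\right)^2\approx0.1197 , \tag{9}
$$

where $\Phi=(1+\sqrt5)/2$. The optimal gradient reverses sign at times that accumulate geometrically at both ends of the pulse, like the chattering controls of Fuller and Marchal [18]. A rectangular pulse comes within 4% of $d_{\min}$.

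At $\mathcal M=\sqrt3/2$, Eq. (9) gives $1.30\,(a/G^2)^{1/3}$. Its ratio to the recoil scale is $1.30\,(ma/\hbar G)^{1/3}$, which tends to zero as the probe force outgrows the unknown force. The bound also shows that both scalings in Eq. (6) are optimal at any fixed $\epsilon<1/2$.

*Outlook and conclusions.—* The scheme needs only a spin-dependent force and spin readout, so it applies to neutral atoms as well as ions. Equation (3) remains valid when $V$ includes spin-independent interactions with bounded forces. Several atoms can therefore be probed together to obtain equal-time position correlations without knowledge of their interaction.

Some questions remain open. We have not shown that Eq. (9) is attained above 87% contrast, and the constants in Eq. (6) are not sharp. The limit allows time-dependent forces, so a potential known to be static and smooth might permit more. An experiment would also have to control beam drift, longitudinal fields, and the nonlinearity of the beam profile, which we only estimate in Sec. I.

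In summary, the exposure time, the atomic velocity, and the recoil set no floor on the resolution of an atomic snapshot. With a known quadratic trap, a longer exposure sharpens the image without blurring it in time. With an unknown force, the limit is Eq. (9), and one pulse on a two-level atom reaches it.

---

# Supplemental Material

## I. Laser configuration for ¹⁷¹Yb⁺

This section obtains Eq. (1) using adiabatic elimination and the rotating-wave approximation, and estimates the neglected effects. The proofs in Secs. II–V start from the model and make no further approximation.

Normalize the optical field $\mathbf e$ so that $|\mathbf e|^2=I/I_{\rm sat}$, with $I_{\rm sat}=510$ W/m². Take the beams and the magnetic field along $z$. At a large detuning $\Delta$ from the $S_{1/2}$–$P_{1/2}$ line, the light shift is

$$
H_{\rm ls}=\frac{\hbar\Gamma^2}{24\Delta}\left[|\mathbf e|^2-2\,\mathrm{Im}(e_x^*e_y)\,\sigma_x\right], \tag{S1}
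$$

where $\Gamma=2\pi\times19.6$ MHz. The electron Pauli operator along $z$ acts as $\sigma_x$ on the clock states.

Let the reference be $x$ polarized, with amplitude $\sqrt{2s_r}\,e^{i\theta}\cos\omega_{\rm hf}t$. Let $\mathcal E(\mathbf r)$ be the $y$ component of a circularly polarized donut. The resonant part of Eq. (S1) is $\hbar\Omega\sigma_x/2$, with

$$
\Omega(\mathbf r)=-\frac{\Gamma^2\sqrt{2s_r}}{12\Delta}\,\mathrm{Im}\!\left[e^{-i\theta}\mathcal E(\mathbf r)\right].
$$

The phase of $\mathcal E$ winds once around the ring. A static perturbation weaker than $\mathcal E$ on the ring preserves this winding, so $\mathcal E$ still vanishes at a point $\mathbf R_0$ inside. Near a nondegenerate zero, $\Omega=\mathbf g\cdot(\mathbf r-\mathbf R_0)$, and $s_r$ and $\theta$ set the length and direction of $\mathbf g$. The offset $\mathbf R_0$ adds only a uniform rotation about $\sigma_x$, which can be calibrated and undone.

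We use the donut profile of Ref. [6], $s_{\max}(r/r_0)^2e^{1-r^2/r_0^2}$ with $r_0=1.41$ μm, and a reference profile $s_re^{-r^2/r_0^2}$. The choice $s_r=e\,s_{\max}$ cancels the curvature of the spin-independent shift and gives $G=\Gamma^2s_r/(12|\Delta|r_0)$.

For $|\Delta|=2\pi\times1$ THz, the gradient $G=1.5\times10^{16}$ m⁻¹s⁻¹ requires $s_r=1.05\times10^8$. Each beam then carries $\pi r_0^2s_rI_{\rm sat}=0.33$ W. For $T=50$ ns the main corrections are as follows.

- The scattering probability is $\Gamma^3s_rT/24\Delta^2\approx1\%$.
- At 100 nm from the zero, the coupling departs from linearity by 0.5%, and $\Omega/\omega_{\rm hf}\approx0.02$. The recoil excursion $\hbar GT^2/4m$ is 3.5 nm. Longer pulses need a wider linear region.
- A longitudinal field couples to $m_F=\pm1$. It vanishes on axis when the polarization and the vortex have the same handedness. An amplitude admixture $\eta$ of the wrong handedness gives a pulse area of about $\eta GT\lambda/\pi\approx90\eta$. One needs $\eta\lesssim3\times10^{-3}$ or a large Zeeman splitting.
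- The zero must be tracked to a few nanometers, whereas Ref. [6] reports a free drift of ±60 nm in 160 s.

## II. Pulse dynamics and error bound

We use a standard geometric inequality [19]. Let two states start equal and evolve under Hamiltonians that differ by $\hbar B(t)$ plus a scalar. Remove the scalar phase and pass to the interaction picture of the first Hamiltonian. One state is then at rest, and the other moves on the unit sphere with speed at most $\|B\|$.

Once the apparatus is included, an outcome is a projector. The angle $\arccos\sqrt P$ is the distance on the sphere from the state to the range of that projector. Hence

$$
\left|\arccos\sqrt P-\arccos\sqrt{P'}\right|\le\int\|B\|\,dt . \tag{S2}
$$

Since $\cos^2\alpha-\cos^2\beta=\sin(\beta+\alpha)\sin(\beta-\alpha)$, the difference $|P-P'|$ is at most the sine of the left side.

We now work in the interaction picture of the known trap, referred to $t=0$. In this picture

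$$
\hat r_\mu(t)=C_\mu(t)\,\hat r_\mu+S_\mu(t)\,\hat p_\mu/m,\qquad [\hat r_\mu(t'),\hat r_\mu(t)]=\frac{i\hbar}{m}D_\mu(t,t'),
$$

where $D_\mu(t,t')=S_\mu(t)C_\mu(t')-C_\mu(t)S_\mu(t')$. For each pulse we define

$$
h_\mu(t)=\begin{cases}\displaystyle\int_{-\infty}^{t}D_\mu(t,t')\,g_\mu(t')\,dt', & t<0,\\[3mm] \displaystyle-\int_t^{\infty}D_\mu(t,t')\,g_\mu(t')\,dt', & t>0.\end{cases} \tag{S3}
$$

For $\omega_\mu=0$ we have $C=1$, $S=t$, and $D=t-t'$.

First let $V=0$. Because $\sigma_x^2=1$, the commutator of the probe Hamiltonians at two times is a scalar. The Magnus series terminates, and any part $J$ of a pulse generates, up to a phase,

$$
U_J=\exp\!\left[-\frac i2\sigma_x\int_J\mathbf g(t')\cdot\hat{\mathbf r}(t')\,dt'\right]. \tag{S4}
$$

For a complete pulse, Eq. (2) reduces this to $\exp(-i\mathbf k\cdot\hat{\mathbf r}\,\sigma_x/2)$.

Represent the operations between pulses as unitaries on the spin and ancillas. Let $W(t)$ be the propagator of the sequence for $V=0$, starting at $t_-\le0$, and let $W_f$ be its value at the end, $t_+\ge0$. Then $W_f$ depends on the motion only through $\hat{\mathbf r}$. Applied to a state of density $n$, it gives the outcome probability $\bar p$.

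Now include $V$. Write $V_t=V(\hat{\mathbf r}(t),t)$, and let $U_V$ be the propagator generated by $V_t$ alone. We compare the true evolution with

$$
\tilde U(t)=\begin{cases}W(t)\,U_V(t,t_-), & t\le0,\\ W(t)\,W_f^\dagger\,U_V(t,0)\,W_f\,U_V(0,t_-), & t\ge0.\end{cases} \tag{S5}
$$

The two expressions agree at $t=0$, and $\tilde U(t_+)=U_V(t_+,0)\,W_f\,U_V(0,t_-)$. The rightmost factor produces the unprobed state at $t=0$. The leftmost factor acts on the motion alone and cannot change the outcome. Thus $\tilde U$ gives exactly $\bar p$.

Differentiating Eq. (S5) shows that $\tilde U$ obeys the true Schrödinger equation with $V_t$ replaced by $QV_tQ^\dagger$. For $t<0$, $Q=W(t)$ is the part of the sequence already applied. For $t>0$, $Q=W(t)W_f^\dagger$ is the inverse of the part still to come.

In both cases $Q$ is a product of spin operations, which commute with $V_t$, and of one factor $Q_j=U_J^{\pm1}$ for each pulse. By Eqs. (S3) and (S4),

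$$
Q_j\,\hat{\mathbf r}(t)\,Q_j^\dagger=\hat{\mathbf r}(t)+\frac{\hbar}{2m}\,\mathbf h_j(t)\,\sigma_x .
$$

The force bound then gives $\|Q_jV_tQ_j^\dagger-V_t\|\le\hbar a|\mathbf h_j|/2$. Telescoping the product yields

$$
\|QV_tQ^\dagger-V_t\|\le\frac{\hbar a}{2}\sum_j|\mathbf h_j(t)| .
$$

Inserting this in Eq. (S2) proves Eq. (3).

Nothing changes if $V$ also depends on the positions of other particles, provided that the force on each probed atom is at most $ma$. The sum then runs over the pulses on all probed atoms.

## III. Sequence of super-resolved imaging

On the window $|t|\le T/2$, the function $\nu\mapsto\int|C_\mu+\nu S_\mu|\,dt$ is convex and grows without bound. It is differentiable because $C_\mu+\nu S_\mu$ has only isolated zeros. At a minimizer $\nu_\mu$, the sign function $\chi_\mu=\mathrm{sgn}(C_\mu+\nu_\mu S_\mu)$ therefore satisfies

$$
\int\chi_\mu S_\mu\,dt=0,\qquad G\int\chi_\mu C_\mu\,dt=G\int|C_\mu+\nu_\mu S_\mu|\,dt\equiv K_\mu .
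$$

Thus $g_\mu=G\chi_\mu k_\mu/K_\mu$ is a snapshot pulse, and $|\mathbf g|\le G$ for every $|\mathbf k|\le K=\min_\mu K_\mu$.

In a static trap with $\omega_\mu T\le\pi$, symmetry gives $\nu_\mu=0$. The pulse is then rectangular, and $K_\mu=(2G/\omega_\mu)\sin(\omega_\mu T/2)$. Since $|D_\mu|\le|t-t'|$, we have $|\mathbf h|\le G(T/2-|t|)^2/2$, so

$$
\epsilon\le aGT^3/48 . \tag{S6}
$$

In each shot, choose $\mathbf k$ as the sum of two independent vectors uniform in a disk of radius $K/2$. Choose $\phi=0$ or $\pi/2$ with equal probability. Prepare $e^{i\phi\sigma_x/2}|0\rangle$, apply the pulse, and record $\zeta=+1$ for dark or $\zeta=-1$ for bright. By Eq. (3), the mean of $\zeta$ lies within $2\epsilon$ of $\int n\cos(\mathbf k\cdot\mathbf r-\phi)\,d^2r$.

From $N$ shots we form the image

$$
I(\mathbf R)=\frac2N\sum_{i=1}^N\zeta_i\cos(\mathbf k_i\cdot\mathbf R-\phi_i).
$$

Averaging over $\phi$ turns twice the product of cosines into $\cos[\mathbf k\cdot(\mathbf r-\mathbf R)]$. Averaging over $\mathbf k$ gives the squared Fourier transform of the disk. Therefore

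$$
\langle I(\mathbf R)\rangle=\int n(\mathbf r)\left[\frac{2J_1(K|\mathbf r-\mathbf R|/2)}{K|\mathbf r-\mathbf R|/2}\right]^2d^2r , \tag{S7}
$$

up to a bias of at most $2\sqrt2\,\epsilon$. Each term $2\zeta_i\cos(\cdot)$ has mean square 2, so the standard error is at most $\sqrt{2/N}$ at every $\mathbf R$. The Airy pattern falls to one half at argument 1.616, which proves Eq. (4).

For the last row of Table I, $\omega_y=2\pi\times1.36$ MHz gives $K=0.744$ nm⁻¹. A wave packet of 20 nm rms width has a peak signal near 0.03, while $10^5$ shots give a standard error below 0.005. The first row uses $G=\Gamma\sqrt{e\,s_{\max}/2}/r_0$ with $s_{\max}=450$ [6]. The second uses a 556 nm standing wave with peak Rabi frequency $2\pi\times90$ MHz [4].

For the comparison with GSD, we integrate the rate equation of Ref. [6] along $\mathbf r+\mathbf vt$ with no residual light. This gives

$$
p_0=\exp\!\left[-4\ln2\,\frac{r^2+v^2T^2/12}{\Delta r^2}\right].
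$$

For $vT=44.5$ nm and $\Delta r=8.7$ nm, the peak value is $2\times10^{-3}$.

## IV. Sequence with depletion

Use the wave vectors $k_j=2^{1-j}\pi/d$, with $j=1,\dots,L$. After an $x$ pulse, apply $e^{ik_jX\sigma_x/2}$ and transfer $|1\rangle$ irreversibly to undriven bright levels. Treat the $y$ pulses in the same way.

For the final dark probability, each transfer is equivalent to measuring the spin and requiring the result 0. Section II therefore applies. The dark amplitude along $x$ is $\prod_j\cos[k_j(x-X)/2]$, and repeated use of $\sin2\alpha=2\sin\alpha\cos\alpha$ gives Eq. (5). The first factor alone limits the FWHM to $d$.

It remains to schedule the pulses for $\omega_\mu=0$. On an interval $[\alpha,\beta]$ with $\alpha\ge0$, take $g=+G$ before $\gamma=\sqrt{(\alpha^2+\beta^2)/2}$ and $g=-G$ afterward. Then $\int g\,t\,dt=0$ and $k=G(2\gamma-\alpha-\beta)$. Solving for the end time, with $\kappa=k/G$, gives

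$$
\beta=\alpha+\kappa+\sqrt{2\kappa^2+4\kappa\alpha}. \tag{S8}
$$

Place the $x$ pulses one after another from $t=0$, and place the $y$ pulses at the mirror-image negative times. In units of $\pi/Gd$, we have $\kappa_j=2^{1-j}$ and $\beta_1=1+\sqrt2$. The next three end times are below 5.23, 7.79, and 9.90.

Equation (S8) implies $\sqrt\beta\le\sqrt\alpha+\sqrt\kappa\sqrt{1+\kappa/2\alpha}$. For $j\ge2$ the last root is below 1.051. Summing the geometric series gives

$$
\sqrt{\beta_L}<1.554+1.051\,(1+\sqrt2)<\sqrt{17},
$$

and hence $T<34\pi/Gd$.

For one pulse, $h=-kt$ on $(0,\alpha]$ and $h=-G(\beta-t)^2/2$ on $[\gamma,\beta]$. In between, $h$ is convex, so $h\le0$ throughout. Also, $h+kt$ has derivative $\int_\alpha^tg\,dt'\ge0$ on $[\alpha,\beta]$. Thus $|h|\le kt$ and $\int|h|\,dt\le k\beta^2/2$.

Adding both axes, with $\beta_j$ in the above units, we obtain

$$
\epsilon\le\frac{\pi^3a}{2G^2d^3}\sum_j2^{1-j}\beta_j^2 .
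$$

The first four terms sum to less than 47, and the rest to less than $17^2/8$. The sum is therefore below 84. Since $42\pi^3<11^3$, this proves Eq. (6).

## V. Imaging resolution

**Upper bound on the contrast.** The argument adapts the two-hypothesis method of optimal recovery [20] to a quantum particle. Take a path $b$ allowed in Eq. (8), and put $f=\ddot b+\omega_x^2b$. Consider two experiments with uniform forces $-mf/2$ and $+mf/2$ along $x$. Both forces are allowed.

Let the initial state of the second experiment be that of the first, displaced by the initial value of

$$
\mathcal T(t)=\exp\!\left[\frac i\hbar\left(m\dot b\,\hat x-b\,\hat p_x\right)\right].
$$

In the frame defined by $\mathcal T(t)$, the motional Hamiltonian of the second experiment gains the term $m(\ddot b+\omega_x^2b)\hat x=mf\hat x$ and a scalar. Up to that scalar, it becomes the motional Hamiltonian of the first. The two unprobed densities at $t=0$ therefore differ by the translation $b(0)=d$.

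With the probe on, the Hamiltonians differ in this frame by $\hbar[A(\hat{\mathbf r}+b\,\mathbf e_x,t)-A(\hat{\mathbf r},t)]$. By Eq. (7), the norm of this difference is at most $\hbar G|b|/2$ during the exposure. Equation (S2) now proves Eq. (8). The proof holds for any wave packet, so the bound does not rely on fast atoms.

**Attainment.** Use one snapshot pulse with $0\le kd\le\pi$, and add a uniform rotation such that

$$
p=\cos^2\!\left[\frac\pi4+\frac k2\left(x-X-\frac d2\right)\right].
$$

At $X$ and $X+d$, the values of $\arccos\sqrt p$ are $\pi/4\mp kd/4$. By Eq. (3), the actual angles differ from these by at most $\epsilon$. For $kd\ge4\epsilon$, it follows that

$$
\mathcal M\ge\sin\!\left(kd/2-2\epsilon\right). \tag{S9}
$$

Variation of constants gives, for any $g$ and any allowed $b$,

$$
\int gb\,dt=d\int gC\,dt+\dot b(0)\int gS\,dt+\int hf\,dt .
$$

The infimum over $b$ is $-\infty$ unless $g$ is a snapshot pulse. For a snapshot pulse it equals $kd-2a\int|h|\,dt=kd-4\epsilon$.

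Sion's theorem [21] allows a maximum and an infimum to be exchanged for a separately continuous bilinear function on two convex sets, when the set of the maximum is compact. On a finite window, the set $|g|\le G$ is weak-$*$ compact. Hence

$$
2\Theta=\inf_b\max_g\int gb\,dt=\max_{\text{snapshot }g}\,(kd-4\epsilon).
$$

If the maximizing pulse has $kd\le\pi$, Eq. (S9) therefore meets Eq. (8).

**Closed form for $\omega_x=0$.** We construct a pulse and a path for which the two bounds coincide. Self-similar extremals of this type are known in control theory [18], and we verify every property that we use.

Put $\xi=\Phi-\sqrt\Phi$, so that $q=\xi^2$ and $\xi+\xi^{-1}=2\Phi$. Together with $\Phi^2=\Phi+1$, this gives

$$
\frac{2q}{1+q}=\frac\xi\Phi,\qquad\frac{q^2}{1+q^2}=\frac{q}{2\Phi^3},\qquad\Phi^2(1-\xi)^2=1+q .
$$

For $q\le z\le1$, define

$$
u(z)=\frac{z^2}{2}-\frac{2q}{1+q}\,z+\frac{q^2}{1+q^2}=\frac12(z-\xi)\left(z-\frac{\xi}{\Phi^3}\right). \tag{S10}
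$$

Extend $u$ to $z\ge0$ by $u(qz)=-q^2u(z)$ and $u(0)=0$. Substitution shows that $u(q)=-q^2u(1)$ and $u'(q)=-qu'(1)$. Thus $u$ is continuously differentiable, and $u''=(-1)^l$ on $(q^{l+1},q^l)$ for every integer $l$.

Because $\xi/\Phi^3<q$, the only zero in $[q,1]$ is $z=\xi$, where $u$ changes from negative to positive. By the scaling rule, $u$ has sign $(-1)^l$ on $(q^{l+1}/\xi,\,q^l/\xi)$. In other words, $\mathrm{sgn}\,u(z)=u''(\xi z)$. With $w(z)=-u(\xi z)/q$, we then have, almost everywhere,

$$
u''=\mathrm{sgn}\,w,\qquad w''=-\mathrm{sgn}\,u . \tag{S11}
$$

At $z_*=1/\Phi$, Eq. (S10) gives

$$
w'(z_*)=0,\qquad w(z_*)=\frac1{2\Phi^4},\qquad u'(z_*)=\frac{1-\xi}{\Phi}.
$$

Let $I_u$ and $I_w$ be the integrals of $|u|$ and $|w|$ over $[0,z_*]$. By Eq. (S11), the quantity $u'w'+|u|-|w|$ is constant, and it vanishes at $z=0$. So $\int_0^{z_*}u'w'\,dz=I_w-I_u$. Integrating by parts in the two possible ways shows that the same integral equals $I_u$ and also $u'(z_*)w(z_*)-I_w$. Therefore

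$$
I_w=2I_u=\tfrac23\,u'(z_*)\,w(z_*). \tag{S12}
$$

Now set $\tau=\Phi^2\sqrt{d/a}$ and $z=z_*-|t|/\tau$. For $z>0$, choose

$$
g(t)=G\,u''(z),\qquad b(t)=2a\tau^2\,w(z),
$$

and let both vanish at other times. The path $b$ is continuously differentiable, with $b(0)=d$ and $|\ddot b|\le2a$. The pulse is even in $t$, so it satisfies Eq. (2), with

$$
h=G\tau^2u(z),\qquad k=2G\tau\,u'(z_*)=2G\sqrt{(1+q)\,d/a}.
$$

Equation (S12) gives $\frac G2\int|b|\,dt=kd/3$ and $\epsilon=kd/12$. Since $b$ has compact support, the resulting upper bound holds for exposures of any length. The lower bound (S9) has the same argument, $kd/2-2\epsilon=kd/3$. The optimal contrast is therefore

$$
\mathcal M_{\max}=\sin\!\left[\frac23\,G\sqrt{(1+q)\,d^3/a}\right] \tag{S13}
$$

for $kd\le\pi$, that is, up to $\mathcal M_{\max}=\sqrt3/2$. Solving for $d$ proves Eq. (9).

For a rectangular pulse with $T=2\sqrt{d/a}$, Eqs. (S6) and (S9) give the contrast (S13) with $1+q$ replaced by 1. The resolved separation is then larger by at most $(1+q)^{1/3}=1.038$.

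Finally, any microscope that reproduces Eq. (5) within $\epsilon<1/2$ has $\mathcal M\ge1-2\epsilon$ at separation $d$. Equation (9) then bounds $d$ below by a constant times $(a/G^2)^{1/3}$. The constant path $b=d$ in Eq. (8) gives $T\ge2\arcsin(1-2\epsilon)/Gd$. Both scalings in Eq. (6) are thus optimal.
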